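\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Area}{Area}

\title{Betti Numbers, Scalar Curvature, and 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a closed oriented 3-manifold, and let $b(M)$ be its first Betti number less the number of its $S^1\times S^2$ summands. For any Riemannian metric on $M$, with scalar curvature $R$, and any $\beta>2$, we show that $b(M)$ is at most $3\beta/(\beta-2)$ times the number of nonpositive eigenvalues of $-\Delta+\beta R$. The constant is optimal as $\beta\to\infty$. This is a quantitative form of a theorem of Schoen-Yau, and it gives Betti number estimates that need no information about the Ricci curvature.

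We also bound the Heegaard genus of an aspherical graph manifold by the same eigenvalue count. The proofs combine Stern's inequality for harmonic 1-forms with the Borsuk-Ulam theorem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
A vanishing theorem proved by the Bochner method usually comes with an estimate, which says how large the topology can be when the curvature hypothesis fails by a given amount. Positive Ricci curvature forces $b_1=0$, and Gromov and Gallot bounded $b_1$ in terms of a lower Ricci bound and the diameter (see the survey \cite{berard}). Such estimates now exist under spectral and integral assumptions on the Ricci curvature \cite{carronrose}.

Schoen-Yau \cite{sy} proved a vanishing theorem for scalar curvature: the second homology of a closed oriented 3-manifold of positive scalar curvature is generated by spheres. Their argument is nonlinear and treats one homology class at a time. The same is true of the later arguments of Kronheimer-Mrowka \cite{km} and Stern \cite{stern}, which bound the Thurston norm of each class but not the number of independent classes. To our knowledge no estimate for that number in terms of scalar curvature and the spectrum was known. We prove one here.

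\subsection{}
Let $M$ be a closed connected oriented 3-manifold. Let $s(M)$ be the dimension of the subspace of $H_2(M;\R)$ spanned by embedded spheres, and set
\[
b(M)=b_1(M)-s(M).
\]
In terms of the prime decomposition, $s(M)$ is the number of $S^1\times S^2$ summands, and $b(M)$ is the sum of the first Betti numbers of the aspherical summands.

For a self-adjoint elliptic operator $P$ that is bounded below, $N(P)$ will denote the number of its nonpositive eigenvalues, counted with multiplicity. Equivalently, $N(P)$ is the largest dimension of a subspace on which the quadratic form of $P$ is nonpositive. Our sign convention is $-\Delta\geq 0$.

\begin{thm}\label{main}
Let $g$ be any Riemannian metric on $M$, with scalar curvature $R$. Then for every $\beta>2$,
\begin{equation}\label{mainineq}
b(M)\;\leq\; N(\nabla^*\nabla+R)\;\leq\;\frac{3\beta}{\beta-2}\,N(-\Delta+\beta R).
\end{equation}
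Here $\nabla^*\nabla+R$ acts on 1-forms and $-\Delta+\beta R$ acts on functions.
\end{thm}

Bochner's formula says that $b_1(M)=N(\nabla^*\nabla+\Ric)$. The first inequality says that, spheres aside, an upper bound survives when the Ricci tensor is replaced by its trace. It is an equality for flat tori. The factor $3\beta/(\beta-2)$ in the resulting bound for $b(M)$ cannot be replaced by a number less than $3$, for any $\beta$ (see \ref{sharp}). Spheres have to be discounted because connected sums of copies of $S^1\times S^2$ carry metrics with $R>0$.

\begin{cor}\label{laplace}
Let $0=\lambda_0<\lambda_1\leq\dots$ be the eigenvalues of $-\Delta$. If $R\geq -6$, then for every $\Lambda>12$,
\[
b(M)\leq \frac{3\Lambda}{\Lambda-12}\,\#\{j:\lambda_j\leq\Lambda\}.
\]
If instead $R>-\lambda_1/8$, then $b(M)\leq 3$.
\end{cor}

The volume could not take the place of the eigenvalue count here, as products of hyperbolic surfaces with short circles show.

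\subsection{}
Let $\mu_0\leq\mu_1\leq\dots$ be the eigenvalues of the conformal Laplacian, which in dimension three is $L=-8\Delta+R$. B\"ar-Dahl \cite{bd} defined $\kappa(M)$ to be the least $k$ such that for every $\epsilon>0$ some metric has $\mu_k=1$ and $|\mu_i|<\epsilon$ for all $i<k$, with $\kappa(M)=\infty$ if there is no such $k$. They proved that $|\hat A|\leq 2^{2m-1}\kappa$ for spin manifolds of dimension $4m$, which is an estimate attached to the vanishing theorem of Lichnerowicz. We obtain the counterpart for the theorem of Schoen-Yau.

\begin{cor}\label{conformal}
For every metric on $M$ and every $\beta>2$,
\[
b(M)\leq\frac{3\beta}{\beta-2}\,\#\{j:\mu_j\leq-(8\beta-1)\mu_0\}.
\]
Consequently $b(M)\leq 3\kappa(M)$. Equality holds for connected sums of 3-tori.
\end{cor}

Schoen-Yau's methods also show that a stable minimal hypersurface in a 4-manifold of positive scalar curvature has $b=0$. For unstable hypersurfaces we get the following, with constants independent of the ambient space.

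\begin{cor}\label{jacobi}
Suppose that $M$ is immersed as a two-sided minimal hypersurface in a 4-manifold of nonnegative scalar curvature. Let $\theta_0\leq\theta_1\leq\dots$ be the eigenvalues of its Jacobi operator $J=-\Delta-|A|^2-\Ric(\nu,\nu)$. Then
\[
b(M)\leq 6\,\#\{j:\theta_j\leq-31\,\theta_0\}.
\]
\end{cor}

\subsection{}
Theorem \ref{main} is empty for a homology sphere, but its proof also controls the homology of finite covers. For graph manifolds this is enough to bound the Heegaard genus, and with it the rank of $\pi_1$ and the Betti numbers over every field. By an \textit{aspherical graph manifold} we mean a closed oriented aspherical 3-manifold all of whose JSJ pieces are Seifert fibered.

\begin{thm}\label{graph}
There is a universal constant $C$ such that for every metric on an aspherical graph manifold $M$ and every $\beta>2$, the Heegaard genus of $M$ is at most
\[
\frac{C\beta}{\beta-2}\,N(-\Delta+\beta R).
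\]
\end{thm}

\subsection{}
The proof of Theorem \ref{main} starts from Stern's inequality for a harmonic 1-form $\omega$. This inequality is homogeneous of degree one in $\omega$, but it implies a quadratic inequality for $\omega/\sqrt{|\omega|}$. These forms do not make up a vector space. They do depend on $\omega$ in an odd and continuous way, so the Borsuk-Ulam theorem can stand in for linear algebra. Spherical level sets would spoil the inequality, and we deal with them by using only forms with no flux through any sphere.

To pass from 1-forms to functions, we use as test functions the entries of the square root of the Gram matrix of the eigenforms. This works when the potential is negative. We reduce to that case by solving a semilinear equation that absorbs the positive part of the potential.

\subsection{}
Several of these steps have a history. The one substantial geometric input is Stern's theorem \cite{stern}. Test functions built from the square root of the gradient of a harmonic function are familiar from the work of Munteanu-Wang \cite{mw} and Chodosh-Li \cite{cl}. Counting eigenvalues by means of odd maps from spheres goes back to Lusternik-Schnirelmann and Krasnoselskii.

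Comparisons between the spectrum of a connection Laplacian and that of the scalar Laplacian were proved by Hess-Schrader-Uhlenbrock \cite{hsu} for heat traces and by Gallot-Meyer \cite{gm} for individual eigenvalues. The paper of B\"ar-Dahl \cite{bd}, which applies \cite{gm} to harmonic spinors, is the nearest in spirit to this one, and the conformal change in \ref{confproof} follows theirs. Matrix-valued test functions built from sections of a bundle were used by Bourguignon-Li-Yau \cite{bly}, and Gram matrices are used to count eigenvalues of graphs by Barak-Raghavendra-Steurer \cite{brs}. On surfaces, Caniato \cite{caniato} has recently used projective test functions to bound from below the index of Schr\"odinger operators and of minimal surfaces.

\subsection{}
We close the introduction with some related results and with what we do not prove. Munteanu-Wang \cite{mw} bound the bottom of the spectrum of a complete 3-manifold in terms of a lower scalar curvature bound, under topological assumptions. Allen-Bryden-Kazaras \cite{abk} pair a scalar curvature bound with a bound on the Cheeger constant to prove a stability theorem for the 3-sphere. An integral of the scalar curvature bounds the simplicial volume \cite{openai}. That invariant is zero for all the manifolds of Theorem \ref{graph}.

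A conjecture of Schoen and Marques-Neves predicts that in positive Ricci curvature the Morse index of a minimal hypersurface bounds its first Betti number linearly (see \cite{acs}). Corollary \ref{jacobi} has a much weaker curvature hypothesis, but it is not an index bound, since it counts some positive eigenvalues as well. An index bound would follow from a version of Theorem \ref{main} with $\beta<1/2$, and our method does not reach that range. Some restriction on $\beta$ is needed, since no such bound holds for $\beta<1/8$ (see \ref{sharp}).

\section{Proof of Theorem \ref{main}}\label{first}

Let $\mathcal H$ be the space of harmonic 1-forms on $(M,g)$. For $\omega\in\mathcal H$ set
\[
\mathcal S(\omega)=\int_{\{\omega\neq0\}}\left(\frac{|\nabla\omega|^2}{|\omega|}+R\,|\omega|\right)\in(-\infty,\infty].
\]
We have $\mathcal S(t\omega)=|t|\,\mathcal S(\omega)$, and $\mathcal S$ is lower semicontinuous on $\mathcal H$ by Fatou's lemma. After an application of the coarea formula, Theorem 1.1 of \cite{stern} reads as follows.

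\begin{thm}[Stern]\label{sternthm}
Let $u:M\to\R/\Z$ be a nonconstant harmonic map, with level sets $\Sigma_t$. Then
\[
\mathcal S(du)\leq 4\pi\int_{\R/\Z}\chi(\Sigma_t)\,dt.
\]
\end{thm}

We prove the first inequality of (\ref{mainineq}) when $s(M)=0$, and then explain the extra estimate needed in general. The second inequality is independent of the first and is proved afterwards.

\subsection{The First Inequality Case 1: No Nonseparating Spheres}\label{case1}

Assume $s(M)=0$. A nonzero $\omega\in\mathcal H$ with integer periods equals $du$ for a harmonic map $u:M\to\R/\Z$. Let $S$ be a component of a regular level set, oriented by $du$. Then
\begin{equation}\label{flux}
\int_S *\omega=\int_S|\omega|>0.
\end{equation}
Since $*\omega$ is closed, $S$ is nonzero in $H_2(M;\R)$. It is therefore not a sphere, and Theorem \ref{sternthm} gives $\mathcal S(\omega)\leq0$, as observed in \cite{stern}. By homogeneity the same holds for forms with rational periods. These are dense, so $\mathcal S\leq 0$ on all of $\mathcal H$. The next lemma, with $E=\mathcal H$, finishes this case.

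\begin{lem}\label{bu}
If $\mathcal S\leq0$ on a linear subspace $E\subset\mathcal H$, then $\dim E\leq N(\nabla^*\nabla+R)$.
\end{lem}

\begin{proof}
For $\omega\in E$ let $\xi(\omega)=|\omega|^{-1/2}\omega$, extended by zero where $\omega=0$. It is the uniform limit as $\epsilon\to0$ of the smooth forms $\xi_\epsilon=(|\omega|^2+\epsilon)^{-1/4}\omega$.

Consider the map $v\mapsto(|v|^2+\epsilon)^{-1/4}v$ of $\R^3$. Its differential at $v$ multiplies vectors orthogonal to $v$ by $(|v|^2+\epsilon)^{-1/4}$, and multiplies $v$ by
\[
(|v|^2+\epsilon)^{-1/4}\left(1-\frac{|v|^2}{2(|v|^2+\epsilon)}\right).
\]
Hence $|\nabla\xi_\epsilon|^2\leq(|\omega|^2+\epsilon)^{-1/2}|\nabla\omega|^2$. Since $\nabla\omega=0$ almost everywhere on $\{\omega=0\}$, we get
\[
\int_M|\nabla\xi_\epsilon|^2\leq\int_{\{\omega\neq0\}}\frac{|\nabla\omega|^2}{|\omega|}<\infty .
\]
So $\xi(\omega)$ lies in $H^1$ and obeys the same bound. As $|\xi(\omega)|^2=|\omega|$,
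\begin{equation}\label{quad}
\int_M|\nabla\xi(\omega)|^2+R\,|\xi(\omega)|^2\leq\mathcal S(\omega)\leq0.
\end{equation}

Let $\Pi$ be the $L^2$ projection onto the span of the eigenforms of $\nabla^*\nabla+R$ with nonpositive eigenvalue. The map $\omega\mapsto\Pi\,\xi(\omega)$ is odd and continuous on the unit sphere of $E$. If $\dim E>N(\nabla^*\nabla+R)$, it vanishes at some $\omega$ by the Borsuk-Ulam theorem. Then $\xi(\omega)$ is a nonzero form in the positive spectral subspace, which contradicts (\ref{quad}).
\end{proof}

\subsection{The First Inequality Case 2: Nonseparating Spheres}

For general $M$, let
\[
E=\Big\{\omega\in\mathcal H:\int_S*\omega=0\text{ for every embedded sphere }S\Big\}.
\]
The map $\omega\mapsto[*\omega]$ is an isomorphism from $\mathcal H$ to $H^2(M;\R)$, so $\dim E=b(M)$. By Lemma \ref{bu} it is enough to show that $\mathcal S\leq0$ on $E$. The difficulty is that $E$ need not contain any nonzero form with rational periods, and nearby forms may have spheres in their level sets. We show that there are few such spheres.

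There is a number $a>0$ such that every closed oriented surface that is nonzero in $H_2(M;\R)$ has area at least $a$. Indeed, fix closed 2-forms with integer periods whose classes span $H^2(M;\R)$. One of them integrates to a nonzero integer over the surface, so we can take for $1/a$ the largest of their sup norms.

Let $\omega\in E$ be nonzero. Choose nonzero $\omega_j\in\mathcal H$ with rational periods such that $\epsilon_j=\sup|\omega_j-\omega|$ tends to $0$. Write $n_j\omega_j=du_j$, where $n_j$ is a positive integer and $u_j:M\to\R/\Z$ is harmonic. For a regular value $t$ let $m_j(t)$ be the number of spherical components of $u_j^{-1}(t)$. Let $U_j$ be the union of these spheres over all regular values, which is an open set. All other components have $\chi\leq 0$, so Theorem \ref{sternthm} gives
\[
\mathcal S(\omega_j)\leq\frac{8\pi}{n_j}\int_{\R/\Z} m_j(t)\,dt.
\]
By (\ref{flux}) each of the spheres is homologically nontrivial and so has area at least $a$. The coarea formula
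\begin{equation}\label{coarea}
\int_{U_j}f\,|\omega_j|=\frac1{n_j}\int_{\R/\Z}\Big(\int_{U_j\cap u_j^{-1}(t)}f\Big)dt,
\end{equation}
with $f=1$, then yields
\begin{equation}\label{error}
\mathcal S(\omega_j)\leq\frac{8\pi}{a}\int_{U_j}|\omega_j|.
\end{equation}

We now use that $\omega\in E$. For each of the spheres $S$,
\[
\int_S|\omega_j|=\int_S*\omega_j=\int_S*(\omega_j-\omega)\leq\epsilon_j\Area(S).
\]
By (\ref{coarea}) with $f=|\omega_j|$ and $f=1$, it follows that $\int_{U_j}|\omega_j|^2\leq\epsilon_j\int_{U_j}|\omega_j|$. By Cauchy-Schwarz,
\[
\Big(\int_{U_j}|\omega_j|\Big)^2\leq\Vol(M)\int_{U_j}|\omega_j|^2\leq\epsilon_j\Vol(M)\int_{U_j}|\omega_j|.
\]
Together with (\ref{error}) this gives $\mathcal S(\omega_j)\leq8\pi\epsilon_j\Vol(M)/a$. Lower semicontinuity now implies $\mathcal S(\omega)\leq0$. This proves the first inequality of (\ref{mainineq}).

\subsection{The Second Inequality}

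The second inequality is the case $F=T^*M$, $W=R$ of the following statement.

\begin{prop}\label{compare}
Let $F\to M$ be a Euclidean vector bundle of rank $r$ with a metric connection, and let $W$ be a smooth function. Then for every $\beta>2$,
\[
N(\nabla^*\nabla+W)\leq\frac{r\beta}{\beta-2}\,N(-\Delta+\beta W).
\]
\end{prop}

We begin with a weighted version of the case $W<0$.

\begin{lem}\label{gram}
Let $\rho$ and $w$ be smooth positive functions, and let $\gamma>2$. Suppose that the problem $-\operatorname{div}(\rho\nabla\phi)=\lambda w\phi$ has at most $k$ eigenvalues $\lambda\leq\gamma$. Suppose also that
\begin{equation}\label{low}
\int_M\rho\,|\nabla\eta|^2\leq\int_M w\,|\eta|^2
\end{equation}
for all $\eta$ in an $n$-dimensional space of smooth sections of $F$. Then $n\leq rk\gamma/(\gamma-2)$.
\end{lem}

\begin{proof}
We write $\|\cdot\|$ for the Hilbert-Schmidt norm of a matrix, and $|X|=(X^TX)^{1/2}$. We need the inequality of Araki-Yamagami \cite{ay},
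\begin{equation}\label{ay}
\big\|\,|X|-|Y|\,\big\|^2\leq2\,\|X-Y\|^2,
\end{equation}
and we recall its proof. If $P$ and $Q$ are symmetric, with eigenvalues $p_i$, $q_j$ and orthonormal eigenvectors $e_i$, $f_j$, then $\|P-Q\|^2=\sum(p_i-q_j)^2\langle e_i,f_j\rangle^2$. Hence $\|\,|P|-|Q|\,\|\leq\|P-Q\|$. Apply this to
$P=\left(\begin{smallmatrix}0&X^T\\X&0\end{smallmatrix}\right)$ and
$Q=\left(\begin{smallmatrix}0&Y^T\\Y&0\end{smallmatrix}\right)$,
whose absolute values have upper left blocks $|X|$ and $|Y|$.

Choose a basis $\eta_1,\dots,\eta_n$ of the given space with $\int w\langle\eta_i,\eta_j\rangle=\delta_{ij}$. Let $\Psi(x)$ be the nonnegative square root of the $n\times n$ matrix $(\langle\eta_i(x),\eta_j(x)\rangle)$. Then
\begin{equation}\label{psi}
\operatorname{rank}\Psi(x)\leq r,\qquad\int_M w\,\Psi^2=I,\qquad\int_M w\,\|\Psi\|^2=n.
\end{equation}
Along any curve we have $\Psi=|X|$, where $X$ is the $r\times n$ matrix of components of the $\eta_i$ in a parallel orthonormal frame. By (\ref{ay}), $\Psi$ is Lipschitz and $\|\nabla\Psi\|^2\leq2\sum_i|\nabla\eta_i|^2$ almost everywhere. So by (\ref{low}),
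\begin{equation}\label{upper}
\int_M\rho\,\|\nabla\Psi\|^2\leq2n.
\end{equation}

Let $\phi_1,\dots,\phi_k$ be the first $k$ eigenfunctions of the scalar problem, orthonormal for the weight $w$, and set $B_j=\int w\,\phi_j\Psi$. All remaining eigenvalues exceed $\gamma$. Expanding each entry of $\Psi$ in eigenfunctions therefore gives
\begin{equation}\label{lower}
\int_M\rho\,\|\nabla\Psi\|^2\geq\gamma\Big(n-\sum_{j=1}^k\|B_j\|^2\Big).
\end{equation}
A square matrix $Z$ of rank at most $r$ satisfies $(\tr Z)^2\leq r\|Z\|^2$. By Cauchy-Schwarz and (\ref{psi}), the symmetric matrix $B_j$ thus satisfies
\begin{align*}
\|B_j\|^4&=\Big(\int_M w\,\phi_j\tr(\Psi B_j)\Big)^2\leq\int_M w\,\big(\tr(\Psi B_j)\big)^2\\
&\leq r\int_M w\,\tr(B_j\Psi^2B_j)=r\,\|B_j\|^2.
\end{align*}
So $\|B_j\|^2\leq r$. Now (\ref{upper}) and (\ref{lower}) give $2n\geq\gamma(n-rk)$, which is the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{compare}]
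Set $n=N(\nabla^*\nabla+W)$ and $k=N(-\Delta+\beta W)$. We may assume $n\geq1$. Since the spectrum is discrete, we can fix $\epsilon>0$ with
\begin{equation}\label{samek}
N\big(-\Delta+\beta(W-2\epsilon)\big)=k.
\end{equation}
By Kato's inequality $|\nabla|\xi||\leq|\nabla\xi|$, the lowest eigenvalue of $-\Delta+W$ is nonpositive. The lowest eigenvalue of $-\Delta+W-\epsilon$ is therefore negative.

Fix $\delta\in(0,1)$ small enough that $\gamma=\beta(1-\delta)^{2\beta-2}$ exceeds $2$. Choose a smooth function $G:\R\to[0,\infty)$ that vanishes on $(-\infty,1-\delta]$ and has $G(1)\geq\epsilon-\min W$. Consider the equation
\begin{equation}\label{semilinear}
-\Delta u+\big(W-\epsilon+G(u)\big)u=0.
\end{equation}
The constant $1$ is a supersolution. A positive lowest eigenfunction of $-\Delta+W-\epsilon$, scaled to be at most $1-\delta$, is a subsolution. By the method of sub- and supersolutions, (\ref{semilinear}) has a smooth solution with $0<u\leq1$. We will apply Lemma \ref{gram} with
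\[
\rho=u^2,\qquad w=u^2G(u)+\epsilon u^{2\beta}.
\]

For a section $\xi=u\eta$ of $F$, integration by parts and (\ref{semilinear}) give
\[
\int_M|\nabla\xi|^2+W|\xi|^2=\int_M u^2|\nabla\eta|^2-\big(G(u)-\epsilon\big)u^2|\eta|^2\geq\int_M\rho\,|\nabla\eta|^2-w\,|\eta|^2.
\]
So (\ref{low}) holds on an $n$-dimensional space of smooth sections.

For a function $f=u^\beta\phi$, the same integration by parts gives
\begin{align*}
\int_M|\nabla f|^2&=\int_M u^{2\beta}|\nabla\phi|^2-u^\beta\Delta(u^\beta)\,\phi^2\\
&=\int_M u^{2\beta}\Big(|\nabla\phi|^2-\beta\frac{\Delta u}{u}\phi^2-\beta(\beta-1)\frac{|\nabla u|^2}{u^2}\phi^2\Big).
\end{align*}
We drop the last term and substitute $\Delta u/u=W-\epsilon+G(u)$, to obtain
\begin{align*}
\int_M|\nabla f|^2+\beta(W-2\epsilon)f^2&\leq\int_M u^{2\beta}|\nabla\phi|^2-\beta\big(G(u)+\epsilon\big)u^{2\beta}\phi^2\\
&\leq\int_M\rho\,|\nabla\phi|^2-\gamma\,w\,\phi^2.
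\end{align*}
The second line uses that $u\leq1$ everywhere, and that $u\geq1-\delta$ wherever $G(u)\neq0$. In view of (\ref{samek}), the scalar problem in Lemma \ref{gram} has at most $k$ eigenvalues $\lambda\leq\gamma$. Hence $n\leq rk\gamma/(\gamma-2)$, and we let $\delta\to0$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Counting Small Eigenvalues}

In this section we prove the three corollaries and give the examples promised in the introduction.

\subsection{The Laplacian}
If $R\geq-6$, then $-\Delta+\beta R\geq-\Delta-6\beta$. Taking $\beta=\Lambda/6$ gives the first part of Corollary \ref{laplace}. If $R>-\lambda_1/8$, then by compactness $\beta R>-\lambda_1$ for some $\beta>8$. For this $\beta$ we have $N(-\Delta+\beta R)\leq1$, and so $b(M)\leq3\beta/(\beta-2)<4$.

\subsection{The Conformal Laplacian}\label{confproof}
Let $v>0$ satisfy $Lv=\mu_0v$. The metric $g'=v^4g$ has scalar curvature $R'=\mu_0v^{-4}$. For $f=v\phi$ we have $\int fLf=8\int v^2|\nabla\phi|^2+\mu_0\int f^2$, and therefore
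\begin{align*}
8\int_M\big(|\nabla\phi|_{g'}^2+\beta R'\phi^2\big)\,dV_{g'}&=8\int_M\big(v^2|\nabla\phi|^2+\beta\mu_0f^2\big)\,dV_g\\
&=\int_M f\,\big(L+(8\beta-1)\mu_0\big)f\,dV_g.
\end{align*}
It follows that
\begin{equation}\label{confcount}
N(-\Delta_{g'}+\beta R')=\#\{j:\mu_j\leq-(8\beta-1)\mu_0\}.
\end{equation}
Theorem \ref{main} for $g'$ is now the first assertion of Corollary \ref{conformal}.

Suppose $\kappa(M)=k<\infty$. Given $\beta$, take a metric as in the definition of $\kappa$ with $(8\beta-1)\epsilon<1$. The count in (\ref{confcount}) is then at most $k$. Letting $\beta\to\infty$ gives $b(M)\leq3k$.

The torus has $\kappa(T^3)=1$, and $\kappa$ is subadditive under connected sums \cite[(3) and Corollary 3.2]{bd}. So the connected sum of $k$ tori has $\kappa\leq k$. It also has $b=3k$, and equality follows.

\subsection{The Jacobi Operator}
Let $\overline R\geq0$ be the ambient scalar curvature. For a minimal hypersurface the Gauss equation reads
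\[
2\big(|A|^2+\Ric(\nu,\nu)\big)=\overline R+|A|^2-R\geq-R.
\]
So $2J\leq-2\Delta+R\leq L$ as quadratic forms, and $2\theta_j\leq\mu_j$ for all $j$. If $\mu_j\leq-31\mu_0$, then $2\theta_j\leq-31\mu_0\leq-62\,\theta_0$. Corollary \ref{jacobi} thus follows from Corollary \ref{conformal} with $\beta=4$.

\subsection{Examples}\label{sharp}
For any $\beta>2$, the argument in \ref{confproof} produces a metric $g'$ on the connected sum of $k$ tori with $N(-\Delta_{g'}+\beta R')\leq k$. Since $b=3k$, the constant in Theorem \ref{main} cannot be less than $3$.

Hide-Magee \cite{hm} constructed closed hyperbolic surfaces with genus tending to infinity and $\lambda_1$ tending to $1/4$. Their products with a short circle have $R=-2$ and unbounded $b$. For a fixed $\beta\in(0,1/8)$, all but finitely many of them have $N(-\Delta+\beta R)=1$.

\section{Finite Covers and Graph Manifolds}

In this section we prove Theorem \ref{graph}. Fix a metric on $M$, and abbreviate $K=\frac{3\beta}{\beta-2}N(-\Delta+\beta R)$.

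\subsection{Covers}
Let $\pi:M'\to M$ be a connected cover of degree $d$, with the pulled back metric. The 1-forms on $M'$ are the sections of a bundle of rank $3d$ over $M$, whose fiber at $x$ is $\bigoplus_{\pi(y)=x}T_y^*M'$. Under this identification $\nabla^*\nabla+R$ on $M'$ becomes an operator of the kind in Proposition \ref{compare}. Combining that proposition with the first inequality of (\ref{mainineq}) for $M'$, we get
\begin{equation}\label{virtual}
b(M')\leq dK.
\end{equation}
If $M$ is aspherical then so is $M'$, and $b(M')=b_1(M')$. Our task is to find a cover whose first Betti number per sheet is at least a fixed multiple of the Heegaard genus of $M$.

\subsection{Cutting into Small Pieces}
Call a solid torus, or the product of a pair of pants with a circle, a \textit{block}. A closed manifold glued from $n$ blocks along their boundaries has Heegaard genus at most $C_0n$, for a universal $C_0$. To see this, insert a collar $T^2\times[0,1]$ at each gluing torus. Fix once and for all a Morse function on each type of block, and one on the collar, each having the boundary as its regular zero set. Take them nonnegative on the blocks and nonpositive on the collar. Whatever the gluing maps are, these fit together to a Morse function with at most $C_0n$ critical points, and the number of critical points bounds the Heegaard genus.

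Let $M$ be an aspherical graph manifold, and let $Y$ denote the orientable twisted interval bundle over the Klein bottle. We use the standard facts about Seifert manifolds found in \cite{scott}. In particular, $Y$ fibers both over the M\"obius band and over the disk with two cone points of order $2$.

We first set aside the torus bundles, the unions of two copies of $Y$, and the closed Seifert manifolds whose base orbifold is Euclidean or is a sphere with three cone points. Each of these is glued from a bounded number of blocks, so for them it suffices to know that $N(-\Delta+\beta R)\geq1$. If this failed, then $L\geq\beta^{-1}(-\Delta+\beta R)$ would be positive, and $M$ would carry a metric of positive scalar curvature. This is impossible for an aspherical 3-manifold \cite{gl}.

In all other cases each JSJ piece of $M$ is a copy of $Y$, or fibers over a hyperbolic orbifold other than a sphere with three cone points. Such an orbifold can be cut along two-sided curves into pairs of pants, annuli with one cone point, disks with two cone points, and M\"obius bands. Cut $M$ along the JSJ tori and along the tori lying over these curves, and let $m\geq1$ be the total number of tori. There are at most $2m$ pieces, and each is a union of at most three blocks. So the Heegaard genus of $M$ is at most $6C_0m$, and it remains to prove that
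\begin{equation}\label{tori}
m\leq196\,K.
\end{equation}
No two copies of $Y$ are adjacent, so at most $m$ of the pieces are copies of $Y$.

\subsection{Building the Cover}
We assemble the cover from covers of the pieces, as in Hempel's proof of residual finiteness \cite{hempel}. What we need in addition is that the degree over the tori be independent of $M$.

\begin{lem}\label{quotient}
For each piece $X$ there is a finite quotient $G_X$ of $\pi_1(X)$ whose kernel meets the group $\pi_1(T)\cong\Z^2$ of each boundary torus in exactly $7\pi_1(T)$. We can take $|G_X|=98$ if $X\cong Y$, and $|G_X|\geq392$ otherwise.
\end{lem}

\begin{proof}
If $X\cong Y$, then $\pi_1(T)$ has index $2$ in $\pi_1(X)$. So $7\pi_1(T)$ is normal of index $98$, and we divide by it.

Otherwise $\pi_1(X)$ has generators $x_1,x_2,x_3$ and a central generator $h$. The relations are $x_1x_2x_3=1$ and, for each index $i$ that corresponds to a cone point, $x_i^{p_i}h^{q_i}=1$ with $p_i\geq 2$. For the other indices $\langle x_i,h\rangle$ is the group of a boundary torus, and we set $(p_i,q_i)=(7,0)$. Let $\Gamma$ be the quotient of $\pi_1(X)$ in which $x_i^{p_i}h^{q_i}=1$ for all three $i$. At least one $p_i$ equals $7$, and the other two are not both $2$. Hence $\sum1/p_i<1$, and $\Gamma/\langle h\rangle$ is a hyperbolic triangle group, in which $x_i$ has order $p_i$.

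We check that $h$ has infinite order in $\Gamma$. Let $H$ be the universal cover of $PSL_2(\R)$. The generators of the triangle group have lifts $y_i\in H$ with $y_i^{p_i}=y_1y_2y_3=z$, where $z$ generates the infinite cyclic center \cite[\S3]{milnor}. Define real numbers $c$ and $t_i$ by
\[
c\Big(1-\sum_i\frac1{p_i}\Big)=\sum_i\frac{q_i}{p_i},\qquad t_i=-\frac{c+q_i}{p_i}.
\]
Then $p_it_i+q_i=\sum_j t_j=-c$. So $x_i\mapsto(y_i,t_i)$, $h\mapsto(1,1)$ defines a homomorphism from $\Gamma$ to $(H\times\R)/\langle(z,-c)\rangle$. The factor $\R$ injects into this quotient, which proves the claim.

Thus $\Gamma_7=\Gamma/\langle h^7\rangle$ is a central extension of the triangle group by $\Z/7$, and each boundary group $\pi_1(T)$ maps to $\Gamma_7$ with kernel $7\pi_1(T)$. The triangle group has a closed orientable surface subgroup of finite index. On a further subgroup of index $7$ the class of the extension vanishes. So $\Gamma_7$ is virtually the product of a surface group with $\Z/7$, and in particular it is infinite and residually finite. It therefore has finite quotients of arbitrarily large order in which the finite images of the boundary groups inject.
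\end{proof}

Let $D$ be a common multiple of the orders $|G_X|$. For each piece $X$ take $D/|G_X|$ copies of its regular cover with group $G_X$. Over each boundary torus $T$ of $X$ there are then $D/49$ boundary tori, each corresponding to the subgroup $7\pi_1(T)$. This subgroup is characteristic, so the gluing maps of $M$ lift. Matching up the lifted tori gives a cover $M'\to M$ of degree $D$, possibly disconnected.

The dual graph of this decomposition of $M'$ has $mD/49$ edges and at most
\[
m\cdot\frac{D}{98}+2m\cdot\frac{D}{392}=\frac{3mD}{196}
\]
vertices. The first homology of $M'$ surjects onto that of the dual graph, so $b_1(M')\geq mD/196$. On the other hand, summing (\ref{virtual}) over the components of $M'$ gives $b_1(M')\leq DK$. This proves (\ref{tori}), and with it Theorem \ref{graph}.

\end{document}
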